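\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Global weak solutions of the $\mu$-CH equation]
{A short construction of global weak solutions for the generalized periodic Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized periodic Camassa-Holm equation is studied for arbitrary initial data in $H^1$. Gui, Liu and Zhu used vanishing viscosity and Young measures to obtain an admissible global weak solution with a one-sided slope bound and with slope in $L^p_{loc}$ for all $p<3$. We obtain such a solution from one ordinary differential equation with a locally Lipschitz right-hand side. A change of unknown removes the discontinuity that energy loss creates in the Lagrangian equations, so no approximation or compactness argument is needed. We also show that the term $2/t$ in the slope bound is optimal.
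\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized periodic Camassa-Holm ($\mu$-CH) equation
\begin{equation}\label{mch}
\mu(u_t)-u_{xxt}+2\mu(u)u_x+2\kappa u_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
on the circle $\T=\R/\mathbb Z$, where $\mu(u)=\int_\T u\,dx$ and $\kappa\in\R$. Its initial-value problem is understood in the nonlocal form
\begin{equation}\label{sys}
\begin{cases}
u_t+uu_x+P_x=0, & t>0,\ x\in\T,\\
(\mu-\partial_x^2)P=2\mu(u)u+\frac12u_x^2+2\kappa u, & t>0,\ x\in\T,\\
u(0,x)=u_0(x), & x\in\T.
\end{cases}
\end{equation}
The equation is due to Khesin, Lenells and Misio{\l}ek \cite{KLM}, and lies between the Camassa-Holm (CH) and Hunter-Saxton (HS) equations. Its smooth solutions can break in finite time \cite{KLM,GLZ,Pr}, so a global theory requires weak solutions. We use the notion of \cite[Definition 1.2]{GLZ}.

\begin{defi}\label{def}
Let $u_0\in H^1(\T)$. A function $u\in C([0,\infty)\times\T)\cap L^\infty(\R^+,H^1(\T))$ is an admissible global weak solution of \eqref{sys} if it solves the two equations in the sense of distributions, equals $u_0$ at $t=0$, and satisfies
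\[
\mu(u(t))=\mu(u_0),\qquad \|u_x(t)\|_{L^2}\le\|u_0'\|_{L^2}\qquad\text{for all }t>0.
\]
\end{defi}

Gui, Liu and Zhu \cite[Theorem 5.1]{GLZ} proved that such a solution exists, with an Oleinik-type upper bound on $u_x$ and with $u_x\in L^p_{loc}$ for $p<3$. They follow the treatment of the CH equation by Xin and Zhang \cite{XZ}. They solve a viscous problem, derive uniform estimates, and use renormalized equations to show that the Young measure of the slopes is a Dirac mass.

The other known approach uses characteristics. For conservative solutions it gives ordinary differential equations with a regular right-hand side. Lenells \cite{Le} solved the HS equation on the unit sphere of $L^2$ in terms of the square root of the Jacobian of the flow, and Lee \cite{Lee} extended this idea to the CH equation. The $\mu$-CH equation was written in this variable by Deng and Chen (see the account in \cite[Section 5]{Pr}) and by Preston \cite{Pr}. Conservative solutions of the $\mu$-CH equation are also constructed in \cite{Ti,LY}. In a conservative solution, however, collapsed characteristics open again, and the upper bound on $u_x$ is lost.

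To keep that bound one leaves collapsed characteristics closed and discards their energy, as Bressan and Constantin did for the HS and CH equations \cite{BC1,BC2}. For the HS equation there are explicit formulas. For the CH equation the resulting system has a discontinuous right-hand side, and solving it is the main difficulty in \cite{BC2,HR,GHR}. The same discontinuity arises for \eqref{sys}.

Our observation is that for \eqref{sys} the discontinuous term is the time derivative of a locally Lipschitz function of the state, so it can be absorbed into the unknown. Picard's theorem then gives the solution, and each of the two slope estimates follows from one identity along characteristics. The square-root variable and the rule for collapsed characteristics are taken from the works above. What is new, as far as we know, is the Lipschitz system \eqref{ode} below.

The result is Theorem \ref{main} (global weak solution), whose proof uses nothing from \cite{GLZ}. One correction to the statement in \cite{GLZ} is necessary. The slope bound is printed there as $1/t+C$, while the proof gives $2/t+C$. We prove the latter for all data, and the former whenever $u_0'$ is bounded above. For all other data, Theorem \ref{sharp} (sharpness) shows that no admissible solution satisfies the former.

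Section 2 collects some elementary facts. Section 3 contains the existence proof. Section 4, which is independent of it, treats the sharpness of the slope bound.

\vskip 0.1cm
\noindent{\it Notations.} Functions on $\T$ are identified with $1$-periodic functions on $\R$. An integral without limits is taken over $[0,1]$ in the space variable. We put
\[
\mu_0=\mu(u_0),\qquad \mu_1=\|u_0'\|_{L^2},\qquad a=\mu_0+\kappa .
\]

\section{Preliminaries}

For $F\in L^1(\T)$, the equation $(\mu-\partial_x^2)P=F$ is equivalent to $\mu(P)=\mu(F)$ and $-P_{xx}=F-\mu(F)$. It has a unique periodic solution, which is $C^1$ and satisfies $\|P_x\|_{L^\infty}\le2\|F\|_{L^1}$. In particular, if $u\in H^1(\T)$ has mean $\mu_0$, the function $P$ in \eqref{sys} satisfies
\begin{equation}\label{Pxx}
-P_{xx}=\tfrac12u_x^2+2a(u-\mu_0)-\tfrac12\|u_x\|_{L^2}^2 .
\end{equation}
If $g$ is absolutely continuous on $\T$ and has a zero, then integration along the two arcs from that zero to a given point yields
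\begin{equation}\label{osc}
\|g\|_{L^\infty}\le\tfrac12\|g'\|_{L^1}.
\end{equation}
The following standard lemma converts Lagrangian variables into Eulerian ones.

\begin{lem}\label{cov}
Let $r,v\in L^2(\T)$ be Borel functions with $r\ge0$ and $\int r^2=1$. Let $y:\R\to\R$ and $U:\T\to\R$ be locally absolutely continuous, with $y'=r^2$ and $U'=2rv$. Then there is a unique $u\in H^1(\T)$ with $u\circ y=U$. Moreover,
\begin{equation}\label{subst}
(u_x\circ y)\,r=2v\,\mathbf 1_{\{r>0\}}\ \text{ a.e.},\qquad \int g\,dx=\int (g\circ y)\,r^2\,d\xi
\end{equation}
for every Borel function $g$ on $\T$ that is nonnegative or integrable.
\end{lem}

\begin{proof}
The map $y$ is nondecreasing and $y(\xi+1)=y(\xi)+1$, so it is onto. The second formula is the substitution rule for monotone absolutely continuous functions, which holds on any bounded interval.

Let $\zeta(x)=\min\{\xi:y(\xi)=x\}$. Then $\zeta(y(\xi))=\xi$ outside the countably many intervals on which $y$ is constant, and $r=0$ a.e.\ on those intervals. Put $q=(2v/r)\circ\zeta$, reading the quotient as $0$ where $r=0$. Then $q$ is periodic and $(q\circ y)r=2v\mathbf 1_{\{r>0\}}$ a.e. By substitution, $q\in L^2(\T)$ and
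\[
\int_{y(0)}^{y(\xi)}q\,dx=\int_0^\xi2rv=U(\xi)-U(0).
\]
Hence $u(x)=U(0)+\int_{y(0)}^xq$ has the stated properties. It is unique because $y$ is onto.
\end{proof}

\section{Global weak solutions in the energy space}

\begin{thm}\label{main}
For every $\kappa\in\R$ and $u_0\in H^1(\T)$, problem \eqref{sys} has an admissible global weak solution $u$ with the following properties.

{\rm (i)} One-sided estimate. Let $\delta\ge0$ satisfy $\delta u_0'\le2$ a.e.; the choice $\delta=0$ is always allowed. Then for every $t>0$,
\begin{equation}\label{ole}
u_x(t,x)\le\frac2{t+\delta}+\sqrt{2|a|\mu_1}\qquad\text{for a.e. }x\in\T.
\end{equation}

{\rm (ii)} Higher integrability. We have $u_x\in L^p((0,T)\times\T)$ for all $T>0$ and $1\le p<3$. For $2<p<3$,
\begin{equation}\label{Lp}
\int_0^T\!\!\int|u_x|^p\,dx\,dt\le\frac{4\mu_1^{p-1}}{3-p}\bigl(1+T(|a|+\mu_1)\bigr).
\end{equation}
\end{thm}

\begin{rmk}
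With $\delta=0$, \eqref{ole} implies the bound $2/t+(2a^2+\frac76\mu_1^2)^{1/2}$ established in \cite[Proposition 5.2]{GLZ}. If $u_0'$ is bounded above, we may take $\delta>0$. Then $u_x\le C$, which implies the bound $1/t+C$ printed in \cite[Theorem 5.1]{GLZ}. The integral estimate in that theorem is displayed with $u_\varepsilon$ in place of the solution $u$; we read it as a statement about $u$.
\end{rmk}

We first explain where our system comes from. This paragraph is not used in the proof. Let $y(t,\xi)$ be the flow of a smooth solution, and put $r=\sqrt{y_\xi}$ and $V=u\circ y-\mu_0$. By \eqref{Pxx},
\[
r_{tt}=(aV-E)r,\qquad V_\xi=2rr_t,\qquad E=\int_{\{r>0\}}r_t^2\,d\xi .
\]
We want $r$ to stay at $0$ once it gets there. The obstacle is that $E$ is a discontinuous function of $(r,r_t)$. Put
\[
\lambda=\int_0^tE\,ds,\qquad w=r_t+\lambda r ,
\]
so that $w$ is a quasi-derivative, as in the theory of Sturm-Liouville equations with singular potentials \cite{SS}. Then $w_t=\lambda r_t+aVr$, and $E$ has disappeared. Moreover, $\lambda$ need not be computed from $E$, since the constraint $\int r^2=1$ gives $\lambda=\int rw$. Finally, we stop $r$ at $0$ by writing it as the positive part of a function $\rho$.

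\subsection{A Lipschitz Lagrangian System}

Fix a finite Borel representative of $u_0'$ and put $h=1+|u_0'|\in L^2$. Let $X$ be the Banach space of Borel functions $g$ on $[0,1]$ with $\|g\|_X=\sup_\xi|g(\xi)|/h(\xi)<\infty$. For $(\rho,w)\in X\times X$ define
\begin{equation}\label{aux}
\begin{gathered}
r=\max\{\rho,0\},\qquad \lambda=\int rw,\qquad v=w-\lambda r,\\
V(\xi)=\int_0^\xi2rv-\int_0^1r^2(\eta)\Bigl(\int_0^\eta2rv\Bigr)d\eta ,
\end{gathered}
\end{equation}
and consider
\begin{equation}\label{ode}
\rho_t=v,\qquad w_t=\lambda v+aVr,\qquad (\rho,w)|_{t=0}=(1,\tfrac12u_0').
\end{equation}
Since $h^2\in L^1$, the quantities $r,v\in X$, $\lambda\in\R$ and $V\in C[0,1]$ are Lipschitz functions of $(\rho,w)$ on bounded sets. So is the right-hand side of \eqref{ode}. By Picard's theorem there is a unique maximal solution in $C^1([0,T_*),X\times X)$, and it is unbounded if $T_*<\infty$.

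By the choice of $X$, \eqref{ode} holds at every $\xi$. On compact time intervals, $r,v,w$ and their Lipschitz constants in $t$ are bounded by $Ch(\xi)$. This justifies the differentiations under the integral and the uses of Fubini's theorem below. Let $\tau(\xi)$ be the first zero of $\rho(\cdot,\xi)$, or $T_*$ if there is none, and put
\[
\chi=\mathbf 1_{\{r>0\}},\qquad E(t)=\int\chi v^2\,d\xi,\qquad f=aV-E .
\]

\begin{prop}\label{lag}
We have $T_*=\infty$. For every $\xi$, $r(t,\xi)=0$ when $t\ge\tau(\xi)$, and
\begin{equation}\label{rv}
r_t=v,\qquad v_t=fr\qquad\text{for a.e. }t<\tau(\xi).
\end{equation}
Initially $r=1$ and $v=\frac12u_0'$. For every $t\ge0$,
\begin{gather}
\int r^2=1,\qquad \int Vr^2=0,\qquad V(t,0)=V(t,1),\label{con}\\
E(t)\le\tfrac14\mu_1^2,\qquad \|V(t)\|_{L^\infty}\le\tfrac12\mu_1 .\label{bd}
\end{gather}
\end{prop}

\begin{proof}
{\it Step 1: collapse is permanent.} Fix $\xi$ with $\tau=\tau(\xi)<T_*$. Regard $\lambda(t)$ and $V(t,\xi)$ as given continuous coefficients, so that \eqref{ode} is a planar system that is Lipschitz in $(\rho,w)$. In the half-plane $\rho\le0$ it reads
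\[
\rho_t=w,\qquad w_t=\lambda w .
\]
At the first zero of $\rho$ we have $w=\rho_t\le0$. The solution of the linear system starting from this point keeps $w\le0$, and hence $\rho\le0$. By uniqueness it is our solution. Thus $r=0$ for $t\ge\tau$, and $r_t=\chi v$ for $t\ne\tau$.

{\it Step 2: the constraint.} The function $N=\int r^2$ satisfies
\[
N'=2\int rv=2\lambda(1-N),\qquad N(0)=1.
\]
Hence $N=1$ and $\int rv=0$ for all $t$, and \eqref{con} follows from \eqref{aux}. Since $w=v+\lambda r$, for a.e.\ $t$ we get
\[
\lambda'=\int(r_tw+rw_t)=\int\chi v^2+2\lambda\int rv+a\int Vr^2=E .
\]
Therefore $v_t=w_t-\lambda v-\lambda'r=fr$ for a.e.\ $t<\tau$, which proves \eqref{rv}. Also $\lambda(0)=\frac12\int u_0'=0$, so $v(0)=\frac12u_0'$.

{\it Step 3: the energy.} By \eqref{rv}, and because $r=0$ from time $\tau$ on,
\[
(\chi v^2)(t,\xi)\le v^2(\min\{t,\tau\},\xi)=\tfrac14u_0'(\xi)^2+\int_0^t2frv\,ds .
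\]
At each time, $\int2frv\,d\xi=\int(aV-E)V_\xi\,d\xi=0$ because $V(t,0)=V(t,1)$. Integration in $\xi$ thus gives $E\le\frac14\mu_1^2$. By \eqref{con}, $V(t,\cdot)$ is periodic and has a zero. So \eqref{osc} gives $|V|\le\int r|v|\le\sqrt E$, and \eqref{bd} follows.

{\it Step 4: global existence.} We now know that $0\le\lambda\le\frac14\mu_1^2t$ and $|V|\le\frac12\mu_1$. If $T_*$ were finite, the right-hand side of \eqref{ode} would be bounded in norm by $C(\|\rho\|_X+\|w\|_X)$ on $[0,T_*)$. By Gronwall's inequality the solution would be bounded, a contradiction.
\end{proof}

\subsection{Estimates along Characteristics}

The slope of the solution will be $2v/r$. Both estimates for it follow from \eqref{rv} and from the bounds
\begin{equation}\label{f}
f\le k^2:=\tfrac12|a|\mu_1,\qquad |f|\le\tfrac12\mu_1(|a|+\mu_1),
\end{equation}
which are consequences of \eqref{bd}. We take $k\ge0$.

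\begin{prop}\label{one}
Let $\delta$ be as in Theorem \ref{main}. For a.e.\ $\xi$ and all $0<t<\tau(\xi)$,
\[
\frac vr\le\frac1{t+\delta}+k .
\]
\end{prop}

\begin{proof}
Put $s=t+\delta$ and $g=(1+ks)r-sv$. At $t=0$ we have $g=1+k\delta-\frac12\delta u_0'\ge0$. By \eqref{rv} and \eqref{f},
\[
g_t+kg=\bigl(2k+s(k^2-f)\bigr)r\ge0\qquad\text{for a.e. }t<\tau .
\]
Hence $g\ge0$ on $[0,\tau)$, which is the claim.
\end{proof}

The next proof uses a homogeneous, Lagrangian form of the multiplier in \cite{CHK,GLZ}.

\begin{prop}\label{high}
For $0<\alpha<1$ and $T>0$,
\[
(1-\alpha)\int_0^T\!\!\int_{\{r>0\}}r^{-\alpha}|v|^{2+\alpha}\,d\xi\,dt\le2\Bigl(\frac{\mu_1}2\Bigr)^{1+\alpha}\bigl(1+T(|a|+\mu_1)\bigr).
\]
\end{prop}

\begin{proof}
The function $\Phi=r^{1-\alpha}|v|^\alpha v$ is continuous in $t$ and vanishes for $t\ge\tau$. It is locally Lipschitz on $[0,\tau)$, where \eqref{rv} gives
\[
(1-\alpha)r^{-\alpha}|v|^{2+\alpha}=\Phi_t-(1+\alpha)f\,r^{2-\alpha}|v|^\alpha .
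\]
Integrate over $0<t<\min\{T,\tau(\xi)\}$, using monotone convergence on the left, and then over $\xi$. The quantity to be estimated is at most
\[
\int|\Phi(T)|+\int|\Phi(0)|+2\int_0^T\!\!\int|f|\,r^{2-\alpha}|v|^\alpha\,d\xi\,dt .
\]
By H\"older's inequality, $\int r^{2-\beta}|v|^\beta\le E^{\beta/2}\le(\mu_1/2)^\beta$ for $0<\beta<2$. Apply this with $\beta=1+\alpha$ and $\beta=\alpha$, and use \eqref{f}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Extend $r,v,V$ periodically from $0\le\xi<1$. By \eqref{con}, $V$ is continuous on $[0,\infty)\times\R$. Put
\[
U=\mu_0+V,\qquad y(t,\xi)=\xi+\int_0^tU(s,\xi)\,ds .
\]
Then $U_\xi=2rv=(r^2)_t$, and so $y_\xi=r^2$. For each $t\ge0$, Lemma \ref{cov} gives $u(t,\cdot)\in H^1(\T)$ with
\[
u(t,y(t,\xi))=U(t,\xi).
\]
The map $(t,\xi)\mapsto(t,y)$ is a continuous surjection of the compact space $[0,T]\times\T$ onto itself, hence a quotient map. As $U$ is continuous, so is $u$. At $t=0$ we have $y=\xi$, $V_\xi=u_0'$ and $\int V=0$, so $u(0,\cdot)=u_0$. By \eqref{subst}, \eqref{con} and \eqref{bd},
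\[
\mu(u(t))=\int Ur^2=\mu_0,\qquad \|u_x(t)\|_{L^2}^2=4E(t)\le\mu_1^2 .
\]
In particular $u\in L^\infty(\R^+,H^1(\T))$.

By \eqref{subst}, $u_x\circ y=2v/r$ a.e.\ on $\{r>0\}$, and $y(t,\cdot)$ carries the measure $r^2d\xi$ to $dx$. Thus Proposition \ref{one} gives \eqref{ole}. Proposition \ref{high} with $\alpha=p-2$, multiplied by $2^p/(3-p)$, gives \eqref{Lp}. The range $1\le p\le2$ is covered by the energy bound.

It remains to check the equation. Define $P$ by the second equation of \eqref{sys}, and let $\phi\in C_c^\infty((0,\infty)\times\T)$. By Proposition \ref{lag}, $rv$ is locally Lipschitz in $t$ and $(rv)_t=\chi v^2+fr^2$ a.e. Evaluating $\phi$ and its derivatives at $(t,y)$, and then using \eqref{subst} and \eqref{Pxx}, we find
\begin{align*}
0&=\int_0^\infty\!\!\int\partial_t\bigl(2rv\,\phi(t,y)\bigr)\,d\xi\,dt\\
&=\int_0^\infty\!\!\int\Bigl[\bigl(2\chi v^2+2(aV-E)r^2\bigr)\phi+2rv\,(\phi_t+U\phi_x)\Bigr]d\xi\,dt\\
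&=\int_0^\infty\!\!\int\bigl[-P_{xx}\,\phi+u_x(\phi_t+u\phi_x)\bigr]\,dx\,dt .
\end{align*}
So the distribution $R=u_t+uu_x+P_x$ annihilates every $\phi_x$. It also annihilates test functions depending only on $t$, because $\mu(u)$ is constant and $uu_x+P_x$ is an $x$-derivative. Every test function is a sum of two such functions, so $R=0$. This proves Theorem \ref{main}.
\end{proof}

\section{Sharpness of the one-sided estimate}

We now show that the factor $2$ in \eqref{ole} cannot be lowered by choosing another solution.

\begin{thm}\label{sharp}
Let $u_0\in H^1(\T)$ satisfy $\esssup u_0'=+\infty$, and define $\omega>0$ by $2\omega^2=|a|\mu_1+\frac12\mu_1^2$. Then every admissible global weak solution of \eqref{sys} satisfies
\[
\esssup_{x\in\T}u_x(t,x)\ge2\omega\cot(\omega t),\qquad 0<t<\frac{\pi}{2\omega}.
\]
Consequently, no bound $u_x\le\gamma/t+C$ with $\gamma<2$ holds, even in the sense of distributions.
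\end{thm}

An example of such data is $u_0(x)=\operatorname{sgn}(x)|x|^{2/3}-2^{1/3}x$ for $|x|\le\frac12$, extended periodically. The proof uses Dafermos' method of generalized characteristics \cite{Da1,Da2}.

\begin{proof}
As $u$ is bounded and continuous, Peano's theorem gives a global $C^1$ solution of $y'=u(t,y)$ from any initial point. We first show that every such curve satisfies
\begin{equation}\label{acc}
y'(t)-y'(0)=-\int_0^tP_x(s,y(s))\,ds .
\end{equation}
The equation gives $u_t\in L^\infty(\R^+,L^2)$. Hence $\tilde u(t,x)=u(t,y(t)+x)$ is locally $H^1$ and
\[
\tilde u_t+\tfrac12\partial_x\bigl(\tilde u-\tilde u(t,0)\bigr)^2=-P_x(t,y(t)+x)\quad\text{a.e.}
\]
Average over $0<x<\varepsilon$ and integrate in time. At time $s$ the second term contributes
\[
\frac{(\tilde u(s,\varepsilon)-\tilde u(s,0))^2}{2\varepsilon}\le\frac12\int_{y(s)}^{y(s)+\varepsilon}u_x^2\,dx ,
\]
which tends to $0$ boundedly as $\varepsilon\to0$. Since $P_x$ is bounded and is continuous in $x$, \eqref{acc} follows.

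Take two such curves with $y_1(0)<y_2(0)$, and put $\ell=y_2-y_1$. By \eqref{Pxx} and \eqref{osc}, $-P_{xx}\ge\frac12u_x^2-2\omega^2$. As long as $\ell>0$, \eqref{acc} and the Cauchy-Schwarz inequality give
\[
\ell''=-\int_{y_1}^{y_2}P_{xx}\,dx\ge\frac{(\ell')^2}{2\ell}-2\omega^2\ell\quad\text{a.e.}
\]
Write $\ell'/\ell=2\omega\cot\theta$ with $\theta\in(0,\pi)$. The last inequality then becomes $\theta'\le\omega$.

Fix $0<t<\pi/(2\omega)$. The ratio $\ell'/\ell$ is a difference quotient of $u$, and the difference quotients of $u_0$ are unbounded above. We can therefore choose the initial points so that $\theta(0)$ is arbitrarily small, and in particular $\theta(0)+\omega t<\pi/2$. Then $\ell'>0$ as long as $\ell>0$ in $[0,t]$, so $\ell$ stays positive on $[0,t]$. It follows that
\[
\esssup_x u_x(t,x)\ge\frac{\ell'(t)}{\ell(t)}\ge2\omega\cot\bigl(\theta(0)+\omega t\bigr).
\]
Letting $\theta(0)\to0$ proves the first assertion.

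Since $u$ is continuous, a distributional bound $u_x\le\gamma/t+C$ would bound its difference quotients at every $t>0$. For $\gamma<2$ this contradicts $2\omega\cot(\omega t)=2/t+O(t)$ as $t\to0$.
\end{proof}

\end{document}
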